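# Ergodic products of rank-one transformations from Bessel's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loh, Silva and Athiwaratkun proved that infinite symmetric ergodic index does not imply power conservativity. They also constructed mixing rank-one transformations with prescribed ergodic and conservative indices, and characterized power weak mixing in a family of Chacon-type maps. We give short, self-contained proofs of all three results. In each case the ergodicity of the products follows from one lemma, which is a direct consequence of Bessel's inequality.

## 1. Introduction

### Notation

A *rank-one transformation* $T$ of $(X,\mu)$ is built by cutting and stacking from integer heights $h_n\ge1$ and finite sets $H_n\subset\mathbb Z$, $n\ge0$. Here $0\in H_n$, $|H_n|\ge2$, and the intervals $c+[0,h_n)$, $c\in H_n$, are disjoint subsets of $[0,h_{n+1})$. The towers $X_n$ and their bases $I_n$ satisfy
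$$X_n=\bigsqcup_{0\le u<h_n}T^uI_n,\qquad I_n=\bigsqcup_{c\in H_n}T^cI_{n+1},\qquad X=\bigcup_nX_n .$$
The *levels* $T^uI_n$ have finite measure and generate the $\sigma$-algebra. The map $T$ is invertible, measure preserving and ergodic. We ignore null sets throughout. Put
$$\rho_n(z)=\frac{|\{c\in H_n:c+z\in H_n\}|}{|H_n|},\qquad M_n=\sum_{l<n}\max H_l .$$

For $a\in\mathbb Z^d$ write $T_a=T^{a_1}\times\dots\times T^{a_d}$. If $a\in\{\pm1\}^d$, we call $T_a$ a *signed product of length $d$*. We say that $T$

- has *infinite symmetric ergodic index* if all signed products are ergodic;
- is *power weakly mixing* if $T_a$ is ergodic whenever all $a_i\neq0$;
- is *power conservative* if all these $T_a$ are conservative, that is, have no wandering set of positive measure;
- is *(Koopman) mixing* if $\mu(A\cap T^mB)\to0$ for all $A,B$ of finite measure.

Since $\mu$ is nonatomic, power weak mixing implies power conservativity.

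### Results

Theorem 1 is the main result of [LSA], together with the two general criteria behind it. Theorems 2 and 3 are the other two theorems of that paper. Numbering and comments refer to its arXiv version of February 2017.

**Theorem 1** (cf. [LSA, 3.2, 3.3, 4.1, 4.3]). *Let $T$ be rank one.*

*(a) If $d\ge2$ and $\sum_n\rho_n(z_n)^{d-1}\rho_n(z_n+1)=\infty$ for some integers $z_n$, then all signed products of length $d$ are ergodic.*

*(b) If $\kappa$ is a positive integer and $M_{n+1}<\kappa(h_n-2M_n)$ for all large $n$, then $T\times T^2\times\dots\times T^\kappa$ is not conservative.*

*(c) Suppose that $T$ is of infinite Chacon type: for some integers $t\ge3$, $1\le q<t$ and $C$,*
$$H_n=\{jh_n+\mathbf 1_{j\ge q}:0\le j<t\},\qquad 2th_n<h_{n+1}\le Ch_n .$$
*Then $\mu(X)=\infty$, and $T$ has infinite symmetric ergodic index but is not power conservative.*

**Theorem 2** (cf. [LSA, 3.5]). *For all $1\le k\le p\le\infty$ there is a mixing rank-one $T$ of infinite measure with the following properties. A signed product of length $d$ is ergodic if and only if $d\le k$. The $d$-fold product $T\times\dots\times T$ is conservative if and only if $d\le p$.*

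**Theorem 3** ([LSA, 5.6]). *Let $b\ge2$. Let $\Phi\subset\{0,\dots,b-1\}$ contain $0$ and $b-1$, with all gaps between consecutive elements equal to $1$ or $2$. The transformation with $H_n=h_n\Phi$ and $h_{n+1}=bh_n+1$ is power weakly mixing if and only if some gap equals $1$.*

The definition of infinite Chacon type in [LSA] also admits $t=2$, but the ergodicity assertion can fail there. If $h_0=1$, $h_{n+1}=4h_n+1$ and $H_n=\{0,h_n+1\}$, then all elements of each $H_n$ are even. So $-1$ is an eigenvalue (see Section 5) and $T\times T$ is not ergodic. Our proof that $T$ is not power conservative does cover $t=2$.

### Previous work

Kakutani and Parry [KP] realized every ergodic index by Markov shifts. The infinite Chacon map has infinite ergodic index [AFS1] and is not power conservative [GHPSW]. The first example with both properties is in [AFS2], and the first power weakly mixing example is in [DGMS]. Danilenko [D] realized ergodic index $k$ and conservative index $p=k+1$ by mixing rank-one maps, and asked about general $p$. This is the question addressed in [LSA]. Ryzhikov [R] has since given Sidon constructions with prescribed conservative index and prescribed spectral behaviour of their products.

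The simplest earlier proofs that I know are those of [LSA] and, for his examples, of [D]. Both prove ergodicity in three steps. They stop the digit sequence of a point at suitable random times, use this to build an injective partial map along orbits between two given boxes, and apply a density-point lemma. Danilenko reserves infinitely many stages of his construction for each displacement between boxes. The general criterion of [LSA] needs a sequence of stopping times, three kinds of digit changes and a separate injectivity argument.

### What is new

The Lemma in Section 2 replaces all three steps, and Theorem 1(a) follows from it by one substitution. In Theorem 3, the Lemma and two uses of the pigeonhole principle replace the sumset, density and matching arguments of [LSA, 5.1–5.5].

The statements also improve slightly:

- Theorem 1(a) does not require $\rho_n(z_n)=\rho_n(z_n+1)$.
- Theorem 1(b) uses $\kappa$ factors instead of $\kappa+1$.
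- Theorem 2 uses one explicit construction, allows $k=\infty$, and decides ergodicity for every signed product.
- The construction is mixing also for $p=\infty$. The argument for that case in [LSA] produces a partially rigid map, which cannot be mixing.

Several ingredients are borrowed. Applying orthogonality to independent events is classical, as in Rényi's mixing sequences [Ré] and the dual Turán–Kubilius inequality. The group $G(a)$ below is modelled on Schmidt's group of essential values [S]. The gaps in return times in Section 3, the alternating stages in Section 4 and the carrying identity in Section 5 come from [LSA]. The conservativity, non-ergodicity and mixing arguments in Section 4 are condensed forms of those in [D].

## 2. The lemma

For $x\in X_n$, let $u_n(x)\in[0,h_n)$ be the height of $x$ in $X_n$. Its $n$th *digit* is $c_n(x)=u_{n+1}(x)-u_n(x)\in H_n$. Three facts are immediate from cutting and stacking.

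**(R1)** On each level of $X_N$, with normalized measure, the digits $c_N,c_{N+1},\dots$ are independent and uniformly distributed.

**(R2)** If $x\in X_N$, $n\ge N$ and $c_n(x)+z\in H_n$, then applying $T^z$ adds $z$ to the $n$th digit. It changes neither $u_N$ nor any other digit.

**(R3)** If $x$ and $y=T^mx$ lie in $X_N$, then for all large $n$,
$$m=u_n(y)-u_n(x)=u_N(y)-u_N(x)+\sum_{N\le l<n}\bigl(c_l(y)-c_l(x)\bigr).$$

On $X^d$ we apply $u_n$ and $c_n$ coordinatewise, and for $w\in\mathbb Z^d$ we put $\rho_n(w)=\prod_i\rho_n(w_i)$. A *box* is a product of $d$ levels of one tower. Define
$$G(a)=\{v\in\mathbb Z^d:\text{ every $T_a$-invariant set is $T_v$-invariant}\}.$$
This is a subgroup of $\mathbb Z^d$. If it contains the standard basis $e_1,\dots,e_d$, then $T_a$ is ergodic. Indeed, an invariant set is then invariant under $T$ in each coordinate separately, so it is null or conull by Fubini's theorem and the ergodicity of $T$.

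**Lemma.** *If $\sum_n\rho_n(v+m_na)=\infty$ for some integers $m_n$, then $v\in G(a)$.*

*Proof.* Let $E_n$ be independent events with probabilities $p_n>0$ in any probability space. The functions $(\mathbf 1_{E_n}-p_n)/\sqrt{p_n}$ are orthogonal and have norm at most $1$. So for every event $A$, Bessel's inequality gives
$$\sum_np_n\bigl(P(A\mid E_n)-P(A)\bigr)^2\le1.\tag{1}$$

Now let $A$ be $T_a$-invariant. Put $B=T_vA$ and $w_n=v+m_na$, so that $T_{w_n}A=B$ for every $n$. Fix a box $J$ made of levels of $X_N$, and let $P=\mu^d(\,\cdot\cap J)/\mu^d(J)$. For those $n\ge N$ with $p_n:=\rho_n(w_n)>0$, set
$$E_n=\{x\in J:c_n(x)+w_n\in H_n^d\},\qquad F_n=\{x\in J:c_n(x)-w_n\in H_n^d\}.$$
By (R1), each of these two sequences consists of independent events with probabilities $p_n$. By (R2), $T_{w_n}E_n=F_n$, and hence
$$P(A\mid E_n)=P(B\mid F_n).$$
Apply (1) to $A$ and $(E_n)$, and to $B$ and $(F_n)$. The triangle inequality in $\ell^2$ gives
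$$\bigl(P(A)-P(B)\bigr)^2\sum_{n\ge N}p_n\le4 .$$
The series diverges, so $\mu^d(A\cap J)=\mu^d(B\cap J)$. This holds for every box. Boxes are nested or disjoint, cover $X^d$ and generate its $\sigma$-algebra, so $A=B$. ∎

## 3. Proof of Theorem 1

**(a)** Let $a\in\{\pm1\}^d$. Since $\rho_n(-z)=\rho_n(z)$,
$$\rho_n(a_ie_i+z_na)=\rho_n(z_n)^{d-1}\rho_n(z_n+1).$$
By the Lemma, $a_ie_i\in G(a)$ for every $i$. Hence $T_a$ is ergodic.

**(b)** Suppose the hypothesis holds for $n\ge N$. It still holds with $M'_n=M_n-M_N$ in place of $M_n$.

Call $z>0$ a *return time* if $x,T^zx\in I_N$ for some $x$. If $l$ is the last stage at which the digits of these two points differ, (R3) gives
$$h_l-M'_l\le z\le M'_{l+1}.$$
Both bounds are nondecreasing in $l$, because $h_{l+1}\ge h_l+\max H_l$. Considering $l<n$ and $l\geq n$ separately, we see that for $n\ge N$ no return time lies in the open interval $(M'_n,\,h_n-M'_n)$.

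Given $m\ge1$, choose $n\ge N$ with $M'_n<\kappa m\le M'_{n+1}$. Then $m<h_n-2M'_n$, so the first of $m,2m,\dots,\kappa m$ to exceed $M'_n$ lies in that interval. Thus these numbers are never all return times, and $I_N^\kappa$ is wandering for $T\times T^2\times\dots\times T^\kappa$.

**(c)** The measure is infinite because $\mu(X_{n+1})/\mu(X_n)=h_{n+1}/(th_n)>2$. Since $t\ge3$, both $h_n$ and $h_n+1$ occur as gaps in $H_n$. So $\rho_n(h_n)$ and $\rho_n(h_n+1)$ are at least $1/t$, and (a) applies for every $d\geq 2$.

Put $g_n=h_n-2M_n$. From $\max H_n=(t-1)h_n+1$ and $h_{n+1}\ge2th_n+1$ we get
$$g_{n+1}\ge h_n+g_n-1.$$
As $g_0\ge1$, induction gives $g_{n+1}\ge h_n$. Hence for $n\ge1$,
$$M_{n+1}<h_{n+1}\le C^2h_{n-1}\le C^2g_n,$$
and (b) applies with $\kappa=C^2$. ∎

## 4. Proof of Theorem 2

**Construction.** Let $\lambda_q(n)=(n+3)^{1/q}$ for $0<q<\infty$, and let $\lambda_\infty(n)=\log(n+3)$. Set
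$$r_n=(n+3)^2,\quad s_n=\lfloor r_n/\lambda_k(n)\rfloor\quad(n\text{ odd}),$$
$$r_n=\lceil\lambda_{p-1/2}(n)\rceil,\quad s_n=0\quad(n\text{ even}),$$
and $\delta_n=s_n/r_n$. Then $r_n\to\infty$, $\delta_n\to0$, and for integers $d\ge1$,
$$\sum_n\delta_n^d=\infty\iff d\le k,\qquad\sum_nr_n^{1-d}=\infty\iff d\le p.\tag{2}$$

Start with $h_0=1$. Let $H_n$ be the union of the $r_n$ *clusters*
$$(20^j-20)h_n+\{0,\ 2h_n,\ 4h_n+1\}\quad(1\le j\le s_n),$$
$$\{(20^j-20)h_n\}\quad(s_n<j\le r_n),$$
and let $h_{n+1}=\max H_n+h_n$. Then $r_n\le|H_n|\le3r_n$, and distinct elements of $H_n$ are at least $2h_n$ apart. In particular $h_{n+1}\ge\frac32|H_n|h_n$, so $\mu(X)=\infty$.

Call an element of $H_n$ *lone* if its cluster is a singleton. The proportion of elements that are not lone is at most $3\delta_n$. Lone elements have a Sidon-type property:

**(S)** *Let $c,c',f,f'\in H_n$, with $c$ lone and $|(c'-c)-(f'-f)|<2h_n$. If $c'=c$, then $f'=f$. If $c'\ne c$, then $(f,f')=(c,c')$.*

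The first case is clear from the spacing. In the second, let $c,c',f,f'$ lie in clusters $i,i',j,j'$, so that $i\ne i'$. Clusters have diameter at most $5h_n$, so
$$|20^{i'}+20^j-20^i-20^{j'}|<12.$$
This multiple of $20$ must vanish, and uniqueness of base-$20$ expansions gives $j=i$. Thus $f=c$, and then $f'=c'$ by the spacing.

**Ergodicity for $d\le k$.** Both $\rho_n(2h_n)$ and $\rho_n(2h_n+1)$ are at least $\delta_n/3$. Apply (2) and Theorem 1(a). The case $d=1$ is the ergodicity of $T$.

**Conservativity for $d\le p$.** Let $S=T\times\dots\times T$ and let $J$ be a box. The vector $c_n(x)$ has all coordinates equal with probability $|H_n|^{1-d}$. By (2) and the second Borel–Cantelli lemma, this happens infinitely often for almost every $x\in J$. By (R2), each such $n$ gives a different return of $x$ to $J$ under $S$. On the other hand, a wandering set $V\subset J$ satisfies
$$\int_V\sum_{m\in\mathbb Z}\mathbf 1_J(S^mx)\,d\mu^d(x)=\sum_{m\in\mathbb Z}\mu^d(S^mV\cap J)\le\mu^d(J)<\infty.$$
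So $V$ is null. As boxes cover $X^d$, the map $S$ is conservative.

**Non-ergodicity for $d>k$.** Choose $N\ge1$ with $\sum_{n\ge N}(3\delta_n)^d<1$. Then
$$W=\{x\in I_N^d:\ c_n(x)\text{ has a lone coordinate for every }n\ge N\}$$
has positive measure. Let $a\in\{\pm1\}^d$ and $x\in W$, and suppose that $y=T_a^mx\in X_N^d$. We claim that
$$u_n(y)-u_n(x)\in\mathbb Za\qquad\text{for all }n\ge N.$$

This holds for large $n$ by (R3), and we induct downwards. Suppose $u_{n+1}(y)-u_{n+1}(x)=\ell a$, and put $c=c_n(x)$ and $c'=c_n(y)$. Then
$$|a_i(c'_i-c_i)-\ell|<h_n\qquad(1\le i\le d).\tag{3}$$
Some $c_i$ is lone. For each $j$, apply (S) to $(c_i,c_i')$ and $(c_j,c_j')$, reversing the second pair if $a_j\ne a_i$. This gives $a_j(c_j'-c_j)=a_i(c_i'-c_i)$. Thus $c'-c\in\mathbb Za$, which completes the inductive step.

In particular $u_N(y)\in\mathbb Za$. Since $d\ge2$, we have $e_1\notin\mathbb Za$. So the $T_a$-orbit of $W$ misses the box $TI_N\times I_N^{d-1}$, and $T_a$ is not ergodic.

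**Non-conservativity for $d>p$.** Now both series in (2) converge. Choose $N$ above so large that $\sum_{n\ge N}\bigl((3\delta_n)^d+r_n^{1-d}\bigr)<1$. Let $W'$ consist of those $x\in W$ for which no $c_n(x)$, $n\ge N$, has all coordinates equal. Then $W'$ has positive measure.

Take $a=(1,\dots,1)$, $x\in W'$ and $y=T_a^mx\in I_N^d$, and use (3) at each stage $n\ge N$. If a lone coordinate of $c$ changed, (S) would make all coordinates of $c$ equal, which is excluded. So it does not change, and (S) gives $c'=c$. Hence all digits of $x$ and $y$ agree, and $m=0$ by (R3). Thus $W'$ is wandering.

**Mixing.** Fix $N$ and $m$ with $|m|\ge h_N$. Suppose that $x$ and $y=T^mx$ lie in $X_N$. By (R3) there is a last stage $n\ge N$ at which their digits differ, and
$$|m|<h_{n+1},\qquad|c_n(y)-c_n(x)-m|<h_n .$$
By the spacing of $H_n$, we get $h_n<|m|<h_{n+1}$. So $n$ depends only on $m$, and tends to infinity with $|m|$. By (S), as $x$ ranges over $X_N\cap T^{-m}X_N$, the digit $c_n(x)$ takes at most one lone value. Therefore
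$$\mu(X_N\cap T^{-m}X_N)\le(3\delta_n+1/r_n)\,\mu(X_N)\longrightarrow0\qquad(|m|\to\infty).$$
Every set of finite measure lies in some $X_N$ up to a set of arbitrarily small measure, so $T$ is mixing. ∎

## 5. Proof of Theorem 3

If all gaps equal $2$, then all digits are even. So $(-1)^{u_n(x)}$ does not depend on $n$, and it defines an eigenfunction with eigenvalue $-1$. Hence $T^2$ is not ergodic.

Now suppose that some gap equals $1$. Then $D=\Phi-\Phi$ contains $0$, $\pm1$ and $\pm(b-1)$.

**Step 1: every integer is a finite sum $\sum_{j\ge0}\varepsilon_jb^j$ with $\varepsilon_j\in D$.** Adding up the gaps gives $b-1\le2|\Phi|-3$, so $|\Phi|>b/2$. Thus $\Phi$ meets each of its translates modulo $b$, and $D$ meets every residue class. If $|z|\ge2$, write $z=\varepsilon+bz'$ with $\varepsilon\in D$. Then
$$|z'|\le(|z|+b-1)/b<|z|.$$
Since $0,\pm1\in D$, induction on $|z|$ finishes this step.

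Fix $a\in\mathbb Z^d$ with nonzero coordinates. Put $K_j=(b^j-1)/(b-1)$, so that $h_{n+j}=b^jh_n+K_j$.

**Step 2: if $\gamma a=\sum_{j<L}b^j\varepsilon_j$ with $\gamma\in\mathbb Z$ and $\varepsilon_j\in D^d$, then $v=\sum_{j<L}K_j\varepsilon_j$ lies in $G(a)$.** Keep only the towers $X_n$ with $L\mid n$. This is a rank-one construction of the same $T$, in which $H_n$ is replaced by $H_n+\dots+H_{n+L-1}$, a set of $|\Phi|^L$ elements. Each coordinate of
$$v+\gamma h_na=\sum_{j<L}h_{n+j}\varepsilon_j$$
is a difference of two elements of this set. So the Lemma applies, every term of its series being at least $|\Phi|^{-Ld}$.

**Step 3: $e_i\in G(a)$ for every $i$.** Two powers of $b$ agree modulo $|a_i|$, so $\gamma a_i=b^j-b^l$ for some integer $\gamma$ and some $j>l\ge0$. Expand the other coordinates of $\gamma a$ by Step 1. Expand the $i$th coordinate in the two ways
$$b^j-b^l=b^{j+1}-(b-1)b^j-b^l .$$
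Step 2 gives two elements of $G(a)$, and their difference is $(K_{j+1}-bK_j)e_i=e_i$.

Hence $T_a$ is ergodic, and $T$ is power weakly mixing. ∎

## References

[AFS1] T. Adams, N. Friedman, C. E. Silva, *Rank-one weak mixing for nonsingular transformations*, Israel J. Math. 102 (1997), 269–281.

[AFS2] T. Adams, N. Friedman, C. E. Silva, *Rank-one power weakly mixing non-singular transformations*, Ergodic Theory Dynam. Systems 21 (2001), 1321–1332.

[D] A. I. Danilenko, *Finite ergodic index and asymmetry for infinite measure preserving actions*, Proc. Amer. Math. Soc. 144 (2016), 2521–2532.

[DGMS] S. L. Day, B. R. Grivna, E. P. McCartney, C. E. Silva, *Power weakly mixing infinite transformations*, New York J. Math. 5 (1999), 17–24.

[GHPSW] K. Gruher, F. Hines, D. Patel, C. E. Silva, R. Waelder, *Power weak mixing does not imply multiple recurrence in infinite measure and other counterexamples*, New York J. Math. 9 (2003), 1–22.

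[KP] S. Kakutani, W. Parry, *Infinite measure preserving transformations with "mixing"*, Bull. Amer. Math. Soc. 69 (1963), 752–756.

[LSA] I. Loh, C. E. Silva, B. Athiwaratkun, *Infinite symmetric ergodic index and related examples in infinite measure*, Studia Math. 243 (2018), 101–115; arXiv:1702.01455.

[R] V. V. Ryzhikov, *An ergodic automorphism $T$ with singular spectrum of $T^{\otimes n}$ and Lebesgue one of $T^{\otimes(n+1)}$*, arXiv:2405.19959.

[Ré] A. Rényi, *On mixing sequences of sets*, Acta Math. Acad. Sci. Hungar. 9 (1958), 215–228.

[S] K. Schmidt, *Cocycles on Ergodic Transformation Groups*, Macmillan of India, 1977.
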